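\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\out}{\mathit{out}}
\newcommand{\ld}{\mathrm{ld}}

\title{On the complexity of maintaining maximal $k$-edge-connected subgraphs under edge insertions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For fixed $k$, the maximal $k$-edge-connected subgraphs of an undirected graph can be computed, and maintained under edge deletions, in almost-linear time. Under edge insertions the best known total time is quadratic, already for $k=3$. We give a conditional proof that this is optimal, and we find exactly how much approximation removes the difficulty. For every fixed $k\ge3$ we prove the following.
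$(1)$ No algorithm handles $n$ insertions and queries on $n$ vertices in $O(n^{2-\varepsilon})$ total time, provided that exhaustive search is optimal for polynomial-size Circuit-SAT with advice, or that the Hitting Set conjecture holds.
$(2)$ The amortized time is polynomial even if polynomial-size Circuit-SAT with $\nu$ inputs only needs non-uniform time $2^{\Omega(\nu)}$. In particular, this follows from the existence of exponentially hard one-way functions.
$(3)$ Both bounds hold for telling a graph with no nontrivial $k$-edge-connected subgraph from a graph with a nontrivial $(2k-3)$-edge-connected subgraph. With $2k-2$ in place of $2k-3$, we solve this problem deterministically in almost-linear total time.
The lower bounds allow randomization, and they also apply to the maintenance of the $k$-core.
\end{abstract}

\section{Introduction}
A dynamic graph algorithm is called \emph{incremental} when its only updates are edge insertions, \emph{decremental} when they are edge deletions, and \emph{fully dynamic} when both may occur.

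Let $G$ be an undirected multigraph with $n$ vertices and $m$ edges. A subgraph is \emph{$k$-edge-connected} if it stays connected after the removal of any $k-1$ edges, and it is \emph{nontrivial} if it has at least two vertices. The vertex sets of the \emph{maximal $k$-edge-connected subgraphs} partition $V(G)$. An edge between two different parts is a \emph{$k$-interconnection edge}. For $k\ge3$ this partition can be strictly finer than the partition into \emph{$k$-edge-connected components}, whose vertices may be joined by paths that leave the component. The \emph{$k$-core} of $G$ is its largest subgraph of minimum degree at least $k$. It contains every nontrivial $k$-edge-connected subgraph.

For fixed $k$, the static and decremental problems are well understood. After bounds of $\Ot(m+n^{3/2})$~\cite{FNSYY,GIKP}, which built on~\cite{CHILP}, Saranurak and Yuan~\cite{SY} computed the maximal $k$-edge-connected subgraphs in $O(m+n^{1+o(1)})$ time and maintained them under deletions in $m^{1+o(1)}$ total time. The $k$-edge-connected components are easy even with both kinds of updates: Jin and Sun~\cite{JS} answer queries about them in $n^{o(1)}$ time per operation.

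The incremental problem for subgraphs has resisted. Georgiadis, Italiano, Kosinas and Pattanayak~\cite{GIKP} solved it for $k=3$ in $O(m\alpha(m,n)+n^2\alpha(n,n))$ total time, where $\alpha$ is the inverse Ackermann function. They also showed that at most $k(n-1)$ insertions join different parts. Hence recomputation with~\cite{SY} takes $O(m)+n^{2+o(1)}$ total time for every fixed $k$. Their decomposition tree can be forced to undergo $\Omega(n^2)$ changes, but this limits only one method. The partition itself changes at most $n-1$ times, and the problem takes almost-linear time when the insertions are known in advance (Proposition~\ref{prop:offline}). One might therefore expect an almost-linear incremental algorithm. We give strong evidence that there is not even a truly subquadratic one.

\subsection{Overview of our results}
We consider two kinds of queries, each with a gap. Let $K\ge k$.
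\begin{itemize}
\item A \emph{$(k,K)$-pair query} on $x,y$ must return \emph{true} if $x$ and $y$ lie in a common $K$-edge-connected subgraph, and \emph{false} if they lie in no common $k$-edge-connected subgraph.
\item A \emph{$(k,K)$-detection query} must return \emph{true} if $G$ has a nontrivial $K$-edge-connected subgraph, and \emph{false} if it has no nontrivial $k$-edge-connected subgraph.
\end{itemize}
The problem of~\cite{GIKP} is that of $(k,k)$-pair queries.

Our lower bounds are conditional. To state them, let $\beta\in[0,1]$ be the \emph{exponent of Circuit-SAT}. This is the infimum of the numbers $b$ such that, for every $c$, satisfiability of circuits with $\nu$ inputs and $\nu^c$ gates can be decided in $O(2^{b\nu})$ time, given $O(2^{b\nu})$ bits of advice that depend only on $\nu$ and $c$. Thus $\beta=1$ says that exhaustive search is essentially optimal, and $\beta>0$ says only that the problem is exponentially hard. For every fixed $k\ge3$ we obtain the following.

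\begin{enumerate}[label={(\arabic*)}]
\item If $\beta=1$, or if the Hitting Set conjecture holds, then for no $\varepsilon>0$ can $n$ insertions and $(k,k)$-pair queries be processed in $O(n^{2-\varepsilon})$ total time (Theorems~\ref{thm:sat} and~\ref{thm:hs}). So the algorithm of~\cite{GIKP} has the optimal exponent.
\item If $\beta>0$, then there is a $\xi>0$ such that $n$ insertions and queries cannot be processed in $O(n^{1+\xi})$ total time (Theorem~\ref{thm:weak}). Insertions are then polynomially harder than deletions.
\item Both bounds hold for $(k,2k-3)$-pair queries, for $(k,2k-3)$-detection, and for testing whether the $k$-core is empty. In contrast, incremental $(k,2k-2)$-detection takes almost-linear total time (Theorem~\ref{thm:detect}). Under either hypothesis of~(1), this determines the exponent of incremental $(k,K)$-detection for all $K\ge k\ge3$ (Corollary~\ref{cor:dichotomy}).
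\end{enumerate}

Result (1) also settles the exponent of the fully dynamic problem, because the sparsification of~\cite[Section~9]{GIKP} combined with~\cite{SY} gives $n^{1+o(1)}$ time per update. Since $(2k-3)/(k-1)$ tends to $2$, result (3) rules out truly sublinear amortized time for any approximation better than $2$ of the degeneracy, or of the largest edge-connectivity of a subgraph.

For (1), the obstacle is that the offline problem is easy, so we cannot simply write down a hard sequence of insertions. We encode a monotone circuit in a graph, so that a few insertions present an input to it. If the circuit outputs $0$, a highly connected subgraph appears and never goes away. If it outputs $1$, we show that only the gates of a \emph{certificate} for this answer are used up, and that further insertions can replace them. So a circuit with small certificates can be evaluated many times, as long as the answer is always $1$. We \emph{train} the algorithm on random inputs of this kind. Its amortized bound forces it to be fast on a further such input, and we treat slowness as evidence for the answer $0$. A few trained copies together evaluate the circuit on all inputs.

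For (2), we feed this construction back into itself. One application removes an existential quantifier over $\ell$ bits, at the price of a table of about $2^\ell$ bits. To repeat it, we need $2^\ell$ computations to share that table inside one monotone circuit, while each of them keeps a small certificate. We achieve this with a routing network in which colliding requests are allowed to corrupt one another.

For (3), the lower bound comes from a gadget with the largest possible gap. The algorithm reduces insertions of unknown edges to deletions from a flow network that is fixed in advance.

\subsection{More related work}
Anderson and Mayr~\cite{AM} encoded monotone circuits in $k$-cores, with a gap approaching $2$, to prove P-completeness. Kirousis, Serna and Spirakis~\cite{KSS} treated highly connected subgraphs. Our gadget belongs to this line of work. The closest dynamic results are those of Couto and Fernandes~\cite{CF} on core decompositions and of Majewski and Pilipczuk~\cite{MP} on degeneracy. They give fully dynamic lower bounds, also for $(2-\varepsilon)$-approximation, from the Strong Exponential Time Hypothesis (SETH) and, in~\cite{CF}, from the online matrix-vector conjecture. We know of no earlier polynomial lower bound on the amortized time for fixed $k$ with insertions alone. Undoing updates is a standard way to get \emph{worst-case} incremental bounds~\cite{AV}. Amortized incremental bounds are known for other problems, such as exact maximum flow~\cite{Dah}. Bernstein et al.~\cite{BBFKS} separated incremental from decremental triangle detection.

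A subexponential algorithm for 3-SAT, which refutes SETH, was announced in October 2026~\cite{ETH}. For this reason we assume nothing about formulas of bounded width. Through the usual reduction, that algorithm handles circuits with $s$ gates in $2^{o(s)}$ time. By itself this says nothing about $s=\nu^c$, and we know of no result implying $\beta<1$.

We borrow several ideas. The replacement of gates is a form of node copying from persistent data structures~\cite{DSST}. Combining trained copies follows boosting~\cite{Sch} and Adleman's derandomization~\cite{Adl}. The use of one universal instance as advice appears in the static lower bounds of Gajulapalli et al.~\cite{GGKS}, who attribute it to Abboud and Vassilevska Williams. Section~\ref{sec:weak} uses the random self-reduction of polynomials~\cite{BF}.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:gadget} simulates networks of AND and OR nodes by insertions, and Section~\ref{sec:circuits} uses this to evaluate circuits. Results (1) and (2) are proved in Sections~\ref{sec:quadratic} and~\ref{sec:weak}. Section~\ref{sec:algorithms} contains the algorithms, and Section~\ref{sec:conclusion} lists what remains open.

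\section{Preliminaries}\label{sec:prelim}
Constants may depend on $k$, and $\Ot$ hides polylogarithmic factors. We use three known facts.
\begin{enumerate}[label={(F\arabic*)}]
\item A graph with $n$ vertices and no nontrivial $k$-edge-connected subgraph has at most $(k-1)(n-1)$ edges; see~\cite[Lemma~3.2]{GIKP}.
\item Contracting a $k$-edge-connected subgraph, or deleting a $k$-interconnection edge, does not change the partition of the original vertices into maximal $k$-edge-connected subgraphs.
\item For fixed $k$, this partition can be computed deterministically in $(m+n)^{1+o(1)}$ time~\cite{SY}. Parallel edges can be eliminated by keeping at most $k$ copies of each and replacing every vertex by a clique on $k+1$ vertices.
\end{enumerate}

We work on a word RAM with words of logarithmic length. All lower bounds are proved for the following weak task.

\begin{definition}
A \emph{$k$-tester} is an incremental algorithm for simple graphs with a query on two distinct vertices $x,y$. The query must return \emph{true} if $x$ and $y$ lie in a common $(2k-3)$-edge-connected subgraph, and \emph{false} if the $k$-core is empty. The tester may be randomized; on every fixed sequence of operations, each answer must be valid with probability at least $2/3$. It is \emph{$\xi$-fast} if, starting from $n$ isolated vertices, it processes every fixed sequence of at most $n$ operations in expected total time $O(n^{1+\xi})$, including initialization. We let $\xi_k$ be the infimum of the $\xi\ge0$ for which a $\xi$-fast $k$-tester exists.
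\end{definition}

For $k\le K\le2k-3$, any algorithm for $(k,K)$-pair queries or $(k,K)$-detection is a $k$-tester. So is any algorithm that reports whether the $k$-core is empty. Recomputation shows that $\xi_k\le1$.

In the \emph{Hitting Set} problem we are given two lists of $N$ subsets of a $d$-element universe. We must decide whether some set of the first list intersects all sets of the second. The conjecture of Abboud, Vassilevska Williams and Wang~\cite{AVW} implies that there is no $N^{2-\varepsilon}\poly(d)$-time algorithm for any $\varepsilon>0$. We use only this consequence, for randomized algorithms.

The next proposition is not used in our proofs, but it explains their form. It applies a technique of Tarjan~\cite{Tar}.

\begin{proposition}\label{prop:offline}
For fixed $k$, a sequence of $m$ insertions and $(k,k)$-pair queries that is given in advance can be processed in $(m+n)^{1+o(1)}$ time.
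\end{proposition}
\begin{proof}
Let $\theta(e)$ be the first time at which $e$ is present and is not a $k$-interconnection edge, or $m+1$ if there is no such time. The parts at time $i$ are the connected components of $\{e\mid\theta(e)\le i\}$, so it suffices to compute $\theta$. A recursive call for an interval $I$ of times receives the edges with $\theta(e)\in I$, after the contraction of all edges with smaller $\theta$. It applies (F3) to those of its edges that are present at the midpoint of $I$. By (F2), this identifies the edges whose $\theta$ lies in the first half of $I$. Every edge takes part in $O(\log m)$ calls.
\end{proof}

\section{Simulating a network by edge insertions}\label{sec:gadget}
A \emph{network} consists of \emph{AND nodes}, which have any number of \emph{prerequisites}, and \emph{OR nodes}, which have exactly two. Prerequisites are other nodes, and they may form cycles. An AND node can be \emph{resolved} once all its prerequisites have been resolved, and an OR node once one of them has. A node that can never be resolved is \emph{stuck}. We allow two operations: create a node with at most two existing nodes as prerequisites, and add a prerequisite to an AND node.

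\begin{lemma}\label{lem:gadget}
Fix $k\ge3$. We can maintain a simple graph $G$, a vertex $r$, and a vertex $g(v)\ne r$ for every node $v$, so that the following hold. Each network operation takes $O(1)$ time, new vertices and edge insertions.
\begin{enumerate}[label={(\roman*)}]
\item If no node is stuck, then the $k$-core of $G$ is empty.
\item If $v$ is stuck, then $r$ and $g(v)$ lie in a common $(2k-3)$-edge-connected subgraph.
\end{enumerate}
\end{lemma}
\begin{proof}
We first ensure that every node is used as a prerequisite at most twice. Each node $u$ has a \emph{spare}, initially $u$ itself. When $u$ is to become a prerequisite, we use its spare $u'$ instead. We then create an AND node whose only prerequisite is $u'$, and this becomes the new spare of $u$. A spare is stuck exactly when $u$ is.

\emph{The gadget.} Let $t=k-2$, and call $t$ parallel edges a \emph{bundle}. We build a multigraph first. The gadget $\Gamma(v)$ of a node $v$ has \emph{path vertices} $p_1,\dots,p_L$, where $L=2t(t+1)$, and consecutive path vertices are joined by a bundle. It also has $t+1\ge2$ \emph{outlets}. Each outlet has a single edge to $r$ and single edges to $2t$ path vertices, in such a way that every path vertex is adjacent to exactly one outlet of $\Gamma(v)$. We set $g(v)=p_1$.

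A prerequisite $u$ of $v$ is represented by a bundle from a previously unused outlet of $\Gamma(u)$ to an end of the path of $\Gamma(v)$. If $v$ is an AND node, all these bundles go to $p_1$, and one further bundle joins $p_L$ to $r$. If $v$ is an OR node, one goes to $p_1$ and the other to $p_L$.

\emph{Proof of (i).} We remove the gadgets in the order in which the nodes are resolved, always deleting a vertex of degree at most $t+1=k-1$. When the turn of $v$ comes, one end of its path has no bundle to the outside left, and the other end has at most one. We delete the path vertices starting from the former end. When deleted, each has at most one bundle and the edge to its outlet. After that, each outlet has its edge to $r$ and at most one bundle, so we can delete it too. In the end $r$ is isolated.

\emph{Proof of (ii).} Let $H$ be induced by $r$ and the gadgets of all stuck nodes. For a stuck node $v$, each end of its path has a bundle to a vertex of $H$ outside $\Gamma(v)$. Let $X$ be a nonempty subset of $V(H)\setminus\{r\}$. We show that at least $2t+1=2k-3$ edges of $H$ leave $X$.

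Suppose that $X$ meets $\Gamma(v)$, and count only the edges inside $\Gamma(v)$ and those from its outlets to $r$. Note that if $X$ contains a path vertex $p$ with outlet $o$, then one of the edges $po$ and $or$ leaves $X$. There are three cases.
\begin{itemize}
\item If $X$ contains no path vertex of $\Gamma(v)$, it contains an outlet, and the count is at least $2t+1$.
\item If $X$ contains all of them, each outlet contributes an edge, and the count is at least $t+1$.
\item Otherwise a bundle of the path leaves $X$, and the count is again at least $t+1$.
\end{itemize}
So we are done if $X$ meets two gadgets or contains no path vertex. In the remaining case $X\subseteq\Gamma(v)$ contains a path vertex $p$. Walking from $p$ in both directions along the path and out of the gadget, we find two different bundles that leave $X$. One of $po$ and $or$ gives one more edge.

\emph{Removing parallel edges.} For $t=1$ there are none. For $t\ge2$, replace every vertex by $t$ copies, every bundle by a complete bipartite graph, and every single edge by a perfect matching. Any copies may serve as $r$ and $g(v)$. Degrees are preserved, so the deletion order for (i) still works. For (ii), let $X$ be a nonempty proper subset of the copies of $V(H)$, and let $f(w)$ be the number of copies of $w$ in $X$. If $w$ and $w'$ were joined by $\mu$ edges, at least $\mu|f(w)-f(w')|$ edges between their copies leave $X$. If $f$ is not constant, we apply this to the cut of $H$ around the vertices that maximize $f$, and get $2t+1$ edges. If $f$ is constant, then $0<f<t$, and each of the at least $L-1\ge t+1$ bundles of $H$ contributes at least two edges.
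\end{proof}

\section{Evaluating a monotone circuit many times}\label{sec:circuits}
Our \emph{monotone circuits} have input gates, AND gates of fan-in one or two, OR gates of fan-in two, and an output gate $\out$ that feeds no other gate. Constants are supplied as two extra inputs. A \emph{certificate} for an input $x$ is a set $Z$ of gates that contains $\out$ and satisfies three conditions: its input gates have value $1$ in $x$; its AND gates have all their predecessors in $Z$; and each of its OR gates has a predecessor in $Z$. A certificate exists if and only if $C(x)=1$. We may assume that every gate of $Z\setminus\{\out\}$ feeds a gate of $Z$, since other gates can be dropped.

A circuit is \emph{normal} if $\out$ is not an input gate, all gates have fan-out at most two, and every gate that feeds an OR gate has fan-out one. A circuit with $M$ gates can be made normal by inserting balanced trees of AND gates of fan-in one. This multiplies its size by $O(1)$ and the size of its certificates by $O(\log M)$.

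\subsection{Replacing the gates of a certificate}
Let $C$ be a normal circuit with $M$ gates and $d$ inputs. We keep a network with one \emph{current} node $[v]$ for every gate $v$. All other nodes are \emph{retired}. Initially the network is a copy of $C$, in which the input gates are AND nodes without prerequisites. We say that the network is \emph{ready} if the following hold.
\begin{enumerate}[label={(I\arabic*)}]
\item All retired nodes can be resolved without resolving any current node.
\item The prerequisites of $[v]$ are the nodes $[u]$ for the predecessors $u$ of $v$ and, unless $v$ is an OR gate, possibly some retired nodes.
\end{enumerate}
We use two procedures.
\begin{itemize}
\item $\mathtt{ask}(x)$. For every input gate $j$ with $x_j=0$, make $[\out]$ a prerequisite of $[j]$.
\item $\mathtt{renew}(Z)$. For each $v\in Z$ in topological order, retire $[v]$ and create a new current node for $v$, whose prerequisites are the current nodes of the predecessors of $v$. Then, for every wire from a gate $v\in Z$ to a gate $w\notin Z$, make the new $[v]$ a prerequisite of $[w]$.
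\end{itemize}
The last step is legal. Indeed, if $w$ were an OR gate, it would be the only gate fed by $v$, and so it would belong to $Z$. The two procedures take $O(d)$ and $O(|Z|)$ network operations.

\begin{lemma}\label{lem:renew}
Suppose that we call $\mathtt{ask}(x)$ on a ready network. If $C(x)=0$, then $[\out]$ becomes stuck. If $x$ has a certificate $Z$, then no node is stuck, and after $\mathtt{renew}(Z)$ the network is ready again.
\end{lemma}
\begin{proof}
Let $C(x)=0$, and let $U$ consist of the current nodes of the gates with value $0$. Then $[\out]\in U$. Every AND node of $U$ has a prerequisite in $U$; for an input gate this is $[\out]$. Every OR node of $U$ has both prerequisites in $U$. Hence no node of $U$ can be the first of them to be resolved.

Now let $Z$ be a certificate. We resolve the retired nodes first, by (I1). Next we resolve the nodes of $Z$ in topological order. This is possible by (I2), because $\mathtt{ask}(x)$ gave them no new prerequisites. Now $[\out]$ is resolved, so we can resolve the remaining nodes in topological order.

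The first two stages use exactly the nodes that are retired after $\mathtt{renew}(Z)$, and that call gives them no new prerequisites. This proves (I1). For (I2), each current node has the current nodes of its predecessors as prerequisites, by construction. Any other prerequisite was already retired or is an old node of $Z$, such as the old $[\out]$. An OR gate outside $Z$ has no predecessor in $Z$, so its node is unaffected.
\end{proof}

\subsection{Training a tester}
Suppose that we have a $\xi$-fast $k$-tester. Fix positive integers $\sigma$ and $Q$, and an error bound $\delta\le1/100$. Call $x$ \emph{good} if it has a certificate with at most $\sigma$ gates, and fix such a certificate $Z(x)$.

We run the tester on the graph that Lemma~\ref{lem:gadget} assigns to the network. To \emph{present} $x$ means to call $\mathtt{ask}(x)$ and then query the pair $r,g([\out])$. By Lemmas~\ref{lem:gadget} and~\ref{lem:renew}, on a ready network the valid answer is \emph{false} if $C(x)=1$ and \emph{true} if $C(x)=0$. A \emph{round} presents a good input $x$ and then calls $\mathtt{renew}(Z(x))$.

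Building the network and performing $Q$ rounds takes at most $n=\Theta(M+Q(\sigma+d))$ vertices and operations. We take the majority of $O(\log(1/\delta))$ independent copies of the tester, so that each answer is wrong with probability at most $\delta$. Let
\[
T=O(n^{1+\xi}\log(1/\delta))
\]
bound the expected total time, including our own bookkeeping. Given a distribution $\mu$ on good inputs, we proceed as follows.
\begin{itemize}
\item \emph{Training.} Choose $i$ uniformly from $\{0,\dots,Q-1\}$. Build the network, and perform $i$ rounds on independent samples from $\mu$. Save the memory.
\item \emph{Testing $x$.} Starting from the saved memory, present $x$, but stop after $10T/Q$ steps. \emph{Accept} if the answer \emph{false} was produced within this time. Then undo all changes.
\end{itemize}

\begin{lemma}\label{lem:train}
Training takes expected time at most $T$. A fixed $x$ with $C(x)=0$ is accepted with probability at most $\delta$. An independent sample $x$ from $\mu$ is accepted with probability at least $0.89$.
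\end{lemma}
\begin{proof}
The operations are chosen independently of the random bits of the tester, so its guarantees apply. This gives the first two claims. For the third, consider a run of $Q$ rounds on independent samples from $\mu$. Let $\tau_j$ be the time spent on presenting the $j$-th sample. Then $\sum_j\E[\tau_j]\le T$. Without the time limit, the duration of the test is distributed as $\tau_{i+1}$, so its expectation is at most $T/Q$. By Markov's inequality it exceeds the limit with probability at most $0.1$. The answer is wrong with probability at most $\delta$.
\end{proof}

The next theorem converts an amortized incremental algorithm into a static data structure with a worst-case query time.

\begin{theorem}\label{thm:table}
Suppose that there is a $\xi$-fast $k$-tester for some $k\ge3$. Then there is a deterministic program with the following property. For every monotone circuit $C$ with $M$ gates and $d$ inputs, and every $\sigma$, there is a table of $\Ot(d^2M^{1+\xi})$ bits such that the program, given this table and $x$,
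\begin{itemize}
\item runs in $\Ot(d^2(\sigma+d)M^{\xi})$ time,
\item accepts if $x$ has a certificate with at most $\sigma$ gates, and
\item rejects if $C(x)=0$.
\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $C$ is normal and $\sigma\le M$. Set $Q=\lceil M/(\sigma+d)\rceil$ and $\delta=2^{-d}/100$. Then $n=O(M)$, $T=O(dM^{1+\xi})$, and the time limit is $O(d(\sigma+d)M^\xi)$.

Let $X$ be a nonempty set of good inputs. Train with the uniform distribution on $X$, and choose one random tape to be used in all tests. By Lemma~\ref{lem:train}, the union bound and Markov's inequality:
\begin{itemize}
\item some $x$ with $C(x)=0$ is accepted with probability at most $0.01$;
\item more than half of $X$ is rejected with probability at most $0.22$;
\item training takes more than $10T$ steps with probability at most $0.1$.
\end{itemize}
Fix an outcome in which none of these events occurs. Store the random tape and the $O(T)$ memory cells that were written, sorted by address.

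Start with the set of all good inputs, and repeat this step on the inputs that are still rejected. After at most $d+1$ repetitions none is left. The table consists of all the stored data. The program tests $x$ with each saved memory and accepts if some test does. It reads a saved memory by binary search and keeps its own writes in a search tree.
\end{proof}

\section{The quadratic lower bound}\label{sec:quadratic}
Every Boolean circuit has a \emph{dual-rail} version. This is a monotone circuit, larger by a constant factor, in which each wire is represented by two \emph{rails} that carry its value and the negation of its value. Its inputs are the original inputs and their negations.

Let $F(x,b)$ be a Boolean circuit with $s$ gates, counting inputs, and let $B$ be a list of $N$ strings. Take a dual-rail copy of $F(\cdot,b)$ for every $b\in B$, and combine the outputs by a balanced tree of OR gates. The resulting circuit $C_{F,B}$ computes $\bigvee_{b\in B}F(x,b)$. It has $O(Ns)$ gates and $O(s)$ inputs. If $F(x,b)=1$, we call $b$ a \emph{witness} for $x$. In that case the gates of value $1$ in the copy for $b$, the inputs of value $1$, and one path of the tree form a certificate of size $O(s+\log N)$.

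\begin{theorem}\label{thm:sat}
For every $k\ge3$ we have $\xi_k\ge2\beta-1$. In particular, if $\beta=1$ then $\xi_k=1$.
\end{theorem}
\begin{proof}
Take a $\xi$-fast tester and fix $c$. Let $\ell=\lceil\nu/2\rceil$, $N=2^\ell$ and $B=\{0,1\}^\ell$. Let $x$ describe a circuit with $\nu$ inputs and $\nu^c$ gates, together with values for its first $\nu-\ell$ inputs. Let $F(x,b)$ evaluate that circuit with $b$ on the remaining inputs. Then $F$ has size $\poly(\nu)$, and $C_{F,B}$ depends only on $\nu$ and $c$.

The advice is the table of Theorem~\ref{thm:table} for $C_{F,B}$. It has $N^{1+\xi}\poly(\nu)$ bits. To decide satisfiability, we run the program for each of the $2^{\nu-\ell}\le N$ partial assignments, in $N^{\xi}\poly(\nu)$ time each. Hence $\beta\le(1+\xi)/2$.
\end{proof}

The next reduction needs no advice. It finds its training inputs by exhaustive search.

\begin{theorem}\label{thm:hs}
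Suppose that there is a $(1-\varepsilon)$-fast $k$-tester, where $k\ge3$ and $0<\varepsilon<1$. Given lists $A,B$ of $N$ strings and a circuit $F$ with $s$ gates, we can decide whether every $x\in A$ has a witness in $B$ in $\Ot(N^{2-\varepsilon/2}s^2)$ time, with error probability at most $1/3$. In particular, the Hitting Set conjecture implies that $\xi_k=1$.
\end{theorem}
\begin{proof}
We use the normal form of $C_{F,B}$, with $\sigma=\Ot(s)$ large enough that every $x$ with a witness is good. Let $Q=\lceil N^{1-\varepsilon/2}\rceil$, $R=\lceil\log_2N\rceil+2$ and $\delta=1/(100R)$. Then $n=\Ot(Ns)$ and $T=\Ot(N^{2-\varepsilon}s^2)$.

Set $A'=A$, and repeat the following phase $R$ times, or until $A'$ is empty. Draw the training samples uniformly from $A'$. For each of them, find a witness and a certificate by trying all of $B$. If some sample has no witness, stop and answer \emph{no}. Otherwise train with fresh random bits, test every element of $A'$, and remove the accepted ones. After the last phase, answer \emph{yes} if and only if $A'$ is empty.

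A phase takes expected time $\Ot(QNs+T+NT/Q)=\Ot(N^{2-\varepsilon/2}s^2)$. An element without a witness is removed with probability at most $R\delta=0.01$. If all elements have witnesses, then by Lemma~\ref{lem:train} each phase multiplies the expected size of $A'$ by at most $0.11$. So $A'$ ends up empty with probability at least $0.98$. Stopping at ten times the expected running time adds at most $0.1$ to the error.

For Hitting Set, let $F(x,b)$ test whether the sets $x$ and $b$ are disjoint. This needs $s=O(d)$ gates.
\end{proof}

\section{A polynomial lower bound from exponential hardness}\label{sec:weak}
Theorem~\ref{thm:sat} says nothing when $\beta\le1/2$. This section covers that range.

\begin{theorem}\label{thm:weak}
If $\beta>0$, then $\xi_k>0$ for every $k\ge3$.
\end{theorem}

The hypothesis holds if some polynomial-time function on $\nu$ bits cannot be inverted by circuits of size $2^{c\nu}$, for some $c>0$. Indeed, a preimage can be found with $\nu$ satisfiability tests, and circuits simulate a RAM with advice with polynomial overhead.

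\subsection{A monotone circuit for simultaneous table lookups}
Let $[q]=\{0,\dots,q-1\}$. An element $c\in[q]$ is written \emph{in unary} on $q$ wires if wire $c$ carries $1$ and the others carry $0$. We speak of a certificate for any gate, by treating that gate as the output.

\begin{lemma}\label{lem:router}
Fix $h\ge1$. Let $q\ge2$, $0<\gamma<1$, and $E:[q]^h\to[q]$. For any set of at most $q^h$ \emph{clients} there is a random monotone circuit with $O(q^{h+2}/\gamma)$ gates, called a \emph{router}, with the following properties. Each client $i$ supplies an address $a(i)\in[q]^h$, with every digit in unary, and has $q$ outputs indexed by $[q]$.
\begin{enumerate}[label={(\roman*)}]
\item Output $E(a(i))$ of client $i$ always has value $1$. It has a certificate of size $O(\log q)$ that uses no inputs of other clients.
\item Suppose that the addresses are uniform and independent of each other and of the circuit. Then, for each $i$, all other outputs of client $i$ are $0$ with probability at least $1-\gamma$.
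\end{enumerate}
The hidden constants depend only on $h$.
\end{lemma}
\begin{proof}
Name the clients by distinct strings in $[q]^h$. A \emph{butterfly} has a position $(j,w)$ at level $j$ for all $0\le j\le h$ and $w\in[q]^h$. There is an arc from $(j-1,w')$ to $(j,w)$ if $w'$ and $w$ agree outside coordinate $j$. For $v=(j,w)$ with $j\ge1$, write $c_v=w_j$. Let $\kappa=(h+1)^{h+1}$, and take $L=\lceil h\kappa^h/\gamma\rceil$ butterflies. Each client $i$ is attached to position $(0,i)$ of a butterfly chosen uniformly and independently.

A position $v$ at level $j$ has wires $D(v,m,c)$ for $j<m\le h$ and $c\in[q]$, which carry the remaining digits forward. It also has wires $R(v,y)$ for $y\in[q]$, which carry the answer back. At level $0$, the wires $D$ are the inputs of the attached client, or $0$ if there is none. At level $h$, the wire $R((h,w),y)$ is the constant that says whether $E(w)=y$. For $v$ at level $j$ and $u$ at level $j-1$ we set
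\[
D(v,m,c)=\bigvee_{u'\to v}\bigl(D(u',j,c_v)\wedge D(u',m,c)\bigr),\qquad
R(u,y)=\bigvee_{u\to v'}\bigl(D(u,j,c_{v'})\wedge R(v',y)\bigr),
\]
using balanced trees of OR gates. The outputs of a client are the wires $R$ at its position. There are $O(Lq^{h+2})$ gates.

The \emph{route} of a client $i$ with address $a$ consists of the positions $v_j=(j,(a_1,\dots,a_j,i_{j+1},\dots,i_h))$ of its butterfly. Induction forward along the route gives $D(v_j,m,a_m)=1$. Induction backward gives $R(v_j,E(a))=1$. These $O(h^2)$ wires, with one path in each of their trees, give the certificate in (i).

For (ii), we define a set $W(v)$ of clients at every position. At level $0$ it contains the attached client, if there is one. For an arc $u\to v$ into level $j$, say that $u$ \emph{forwards} to $v$ if some client in $W(u)$ has $c_v$ as the $j$-th digit of its address. Let $W(v)$ be the union of the sets $W(u)$ over those $u$ that forward to $v$. By induction, $D(v,m,c)=1$ exactly when some client in $W(v)$ has $c$ as its $m$-th digit.

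For $v=(j,w)$, the set $W(v)$ involves only clients whose names agree with $w$ after coordinate $j$. It is determined by their attachments and by the first $j$ digits of their addresses. This has two consequences. First, the in-neighbours $u$ of $v$ involve disjoint sets of clients. Second, given $W(u)$, the probability that $u$ forwards to $v$ is at most $|W(u)|/q$.

Let $\phi_j(p)$ be the maximum of $\E[|W(v)|^p]$ over the positions at level $j$. Then $\phi_0(p)\le1/L$. For a position $v$ at level $j$, let $Y_u=|W(u)|$ if $u$ forwards to $v$, and $Y_u=0$ otherwise. The $Y_u$ are independent nonnegative integers with sum $|W(v)|$, and $\sum_u\E[Y_u^p]\le\phi_{j-1}(p+1)$. Expand the $p$-th power of the sum, and group the terms by the partition $\pi$ of the $p$ factors into blocks with equal $u$. This gives
\[
\E[|W(v)|^p]\le\sum_{\pi}\prod_{P\in\pi}\sum_u\E\bigl[Y_u^{|P|}\bigr]\le p^p\,\phi_{j-1}(p+1),
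\]
provided that $\phi_{j-1}(p+1)\le1$. Since $L\ge\kappa^h$, induction yields $\phi_j(p)\le\kappa^j/L$ whenever $p\ge1$ and $j+p\le h+1$.

Now condition on the butterfly and the address of client $i$. The in-neighbours of $v_j$ other than $v_{j-1}$ do not involve $i$. The expected number of them that forward to $v_j$ is therefore at most $\phi_{j-1}(1)\le\kappa^h/L$. So with probability at least $1-\gamma$, no such position forwards to any $v_j$. In that case $W(v_j)=\{i\}$ for all $j$, and hence $R(v_{j-1},y)=R(v_j,y)$ for all $j$ and $y$. This proves (ii).
\end{proof}

\subsection{Eliminating quantifiers}
A \emph{lookup circuit} is a Boolean circuit together with a table of $2^w$ bits. Besides the usual gates it has \emph{lookup gates}, which return the bit of the table at a given $w$-bit address. Its size is its number of wires. A RAM program that reads a table and runs for $\tau$ steps becomes a lookup circuit of size $\tau^2$ times a polynomial in the word length: each read of the working memory scans all earlier writes.

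Consider a family of Boolean functions indexed by $\ell$, with $\poly(\ell)$ input bits, and put $N=2^\ell$. Call the family \emph{light} if, for every $\eta>0$ and all large $\ell$, it has a lookup circuit of size at most $N^\eta$ with a table of at most $N^{1+\eta}$ bits.

\begin{lemma}\label{lem:closure}
Suppose that $\xi_k=0$ for some $k\ge3$. If $f(x,b)$ is light, where $b\in\{0,1\}^\ell$, then so is $f'(x)=\bigvee_bf(x,b)$.
\end{lemma}
\begin{proof}
Fix $0<\eta<1$ and let $\ell$ be large. In this proof the constants in exponents $O(\eta)$ are absolute. Let $x$ have $d$ bits, and let $\Phi$ be a lookup circuit for $f$ of size $s\le N^\eta$ with at most $N^{1+\eta}$ table bits. We build a monotone circuit for $f'$ of size $N^{1+O(\eta)}$ with certificates of size $N^{O(\eta)}$.

\emph{Making addresses uniform.} Let $h=\lceil1/\eta\rceil$ and $z=\lceil N^{(1+\eta)/h}\rceil$. Choose a prime $q$ with $hz+1<q\le2hz+2$. Then $q=N^{O(\eta)}$ and $N\le q^h=N^{1+O(\eta)}$. Write the table addresses in base $z$, so that they become points of $\mathbb{F}_q^h$. Let $E:\mathbb{F}_q^h\to\mathbb{F}_q$ be a polynomial of degree less than $z$ in each variable that agrees with the table. Its total degree is at most $q-2$, so its sum over any line is zero. Thus, for all $a,u\in\mathbb{F}_q^h$,
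\begin{equation}\label{eq:line}
E(a)=-\sum_{\lambda\in\mathbb{F}_q\setminus\{0\}}E(a+\lambda u).
\end{equation}

\emph{The circuit.} Take a dual-rail copy of $\Phi(\cdot,b)$ for every $b$, and combine the outputs by a balanced tree of OR gates. The $N$ copies of each lookup gate of $\Phi$ are implemented together, by $\rho=d+2\ell+1$ independent \emph{trials}.

In a trial, each copy $b$ has an independent uniform direction $u_b\in\mathbb{F}_q^h$ built in. For each $\lambda\ne0$ there is a new router for $E$ with $\gamma=1/(2q)$, whose clients are the copies. If copy $b$ wants address $a_b$, it computes $a_b+\lambda u_b$ in unary and supplies it to this router. It then evaluates~\eqref{eq:line} on the $q-1$ answers, by monotone additions of unary numbers with $O(q^2)$ gates each. The wires for the values $0$ and $1$ are the two rails produced by the trial. Each rail of the lookup gate is the AND of the corresponding rails of the $\rho$ trials.

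\emph{Correctness.} Fix $x$ and a lookup gate, and suppose that all copies supply their true addresses to it. These addresses do not depend on our random choices. By Lemma~\ref{lem:router}(i) and monotonicity, the correct rail of every trial is $1$. For each $\lambda$, the addresses $a_b+\lambda u_b$ are uniform and independent over $b$. By Lemma~\ref{lem:router}(ii) and a union bound over $\lambda$, the wrong rail of a given copy is $0$ with probability at least $1/2$ in each trial. So the lookup gate fails for that copy with probability at most $2^{-\rho}$.

Order the lookup gates topologically and consider the first one that fails. The probability of any failure, over all inputs, copies and gates, is at most $2^dNs\,2^{-\rho}<1$. Fix random choices with no failure. The resulting circuit $C$ computes $f'$.

\emph{Size and certificates.} Each copy has $N^{O(\eta)}$ gates of its own. There are at most $s\rho q$ routers, each of size $O(q^{h+3})$. So $C$ has $N^{1+O(\eta)}$ gates. Suppose that $f(x,b)=1$. Evaluate copy $b$ with only the correct router outputs set to $1$, and take its gates of value $1$. Add the inputs of value $1$, the certificates of Lemma~\ref{lem:router}(i) for those router outputs, and one path of the final tree. This is a certificate of size $N^{O(\eta)}$.

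Since $\xi_k=0$, there is an $\eta$-fast tester. Theorem~\ref{thm:table} gives a program for $f'$ with running time $N^{O(\eta)}$ and a table of $N^{1+O(\eta)}$ bits. This yields a lookup circuit of size $N^{O(\eta)}$. As $\eta$ was arbitrary, $f'$ is light.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Suppose that $\xi_k=0$, and fix positive integers $j$ and $c$. Let $f(x,b_1,\dots,b_j)$ evaluate the circuit described by $x$, which has $j\ell$ inputs and $(j\ell)^c$ gates, on the $\ell$-bit blocks $b_1,\dots,b_j$. This function has circuits of size $\poly(\ell)$, so it is light. After $j$ applications of Lemma~\ref{lem:closure}, the function that decides whether $x$ is satisfiable is light.

For circuits with $\nu$ inputs take $\ell=\lceil\nu/j\rceil$, and use the lookup circuit and its table as advice. Both the time and the length of the advice are $O(2^{2\nu/j})$. Hence $\beta\le2/j$ for every $j$, and so $\beta=0$.
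\end{proof}

\section{Algorithms for larger gaps}\label{sec:algorithms}
We now show that $2k-3$ cannot be increased. We rely on a theorem of van den Brand et al.~\cite{BCKLMPS}. Given a directed graph with $m$ arcs, and integer capacities and demands bounded by a polynomial in $m$, it reports after every arc deletion whether the demands can still be routed. It is deterministic and takes $m^{1+o(1)}$ total time.

That algorithm needs all arcs at the start, whereas we do not know the future edges. We bridge this difference with the switching network of Clos~\cite{Clos}.

\begin{lemma}[\cite{Clos}]\label{lem:clos}
In $P^{1+o(1)}$ time we can build an acyclic directed graph with $P$ \emph{entries} of in-degree zero and $P$ \emph{exits} of out-degree zero, with the following property. Whenever we are given an unused entry and an unused exit, we can find in $P^{o(1)}$ time a path between them that is vertex-disjoint from all earlier paths.
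\end{lemma}
\begin{proof}
We build a graph with $R^h$ entries and $R^h$ exits. For $h=1$ it is complete bipartite. For $h>1$, divide the entries and the exits into groups of size $R$, and take $2R-1$ copies of the graph for $h-1$. Join each entry of group $i$ to entry $i$ of every copy. Join exit $i$ of every copy to each exit of group $i$. For a new request, earlier paths of its two groups occupy at most $2R-2$ copies, so we can recurse in a free one. The size is $O(h2^hR^{h+1})$, and a request takes $O(hR)$ time. Choose $h=\lceil\sqrt{\log P}\,\rceil$ and $R=\lceil P^{1/h}\rceil$.
\end{proof}

\begin{theorem}\label{thm:detect}
For fixed $k\ge2$, there is a deterministic incremental algorithm for $(k,2k-2)$-detection that processes $m$ operations in $O(m)+n^{1+o(1)}$ total time.
\end{theorem}
\begin{proof}
Let $a=k-1$ and $m_0=a(n-1)$. By (F1), we may answer \emph{true} once there are more than $m_0$ edges. Until then, we answer \emph{false} as long as
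\begin{equation}\label{eq:density}
n\,|E(G[S])|\le a(n-1)\,|S|\qquad\text{for all }S\subseteq V(G),
\end{equation}
and \emph{true} afterwards. If $G$ has no nontrivial $k$-edge-connected subgraph, then $|E(G[S])|\le a(|S|-1)$ for all nonempty $S$, which implies~\eqref{eq:density}. If $G[S]$ is nontrivial and $2a$-edge-connected, then $|E(G[S])|\ge a|S|$, which violates it. So the answers are valid.

To monitor~\eqref{eq:density}, we build a flow instance around the graph of Lemma~\ref{lem:clos}, with $P=4m_0+n$. It has a sink of demand $nm_0$ and the following nodes, each with entries and exits of its own.
\begin{itemize}
\item For $1\le i\le m_0$, a source $s_i$ of supply $n$, with arcs to two entries and a \emph{bypass} arc to the sink.
\item For every vertex $u$ of $G$, a node $z_u$, with an arc from one exit and an arc of capacity $a(n-1)$ to the sink.
\item $2m_0$ \emph{junctions}, each with arcs from two exits and an arc to one entry.
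\end{itemize}
All other capacities are $nm_0$. To \emph{connect} an entry to an exit, we find a path by Lemma~\ref{lem:clos} and delete all other arcs that leave its vertices, except at the exit. Flow that reaches the entry must then follow this path. Later paths are unaffected, since they avoid these vertices.

For each $u$ we keep a \emph{free exit}: an unused exit from which flow can reach the sink, but only through $z_u$. Initially it is the exit of $z_u$. When the $i$-th edge arrives, we do the following for each of its endpoints $u$. Take a new junction, and connect its entry to the free exit of $u$. Connect an unused entry of $s_i$ to one exit of the junction. The other exit becomes the free exit of $u$. After handling both endpoints, we delete the bypass of $s_i$.

The source of an inserted edge $uv$ can now split its supply arbitrarily between $z_u$ and $z_v$, and it has no other way to the sink. The other sources can use their bypasses. By the max-flow min-cut theorem, the demands can be routed if and only if~\eqref{eq:density} holds. The instance has $n^{1+o(1)}$ arcs and changes only by deletions, so~\cite{BCKLMPS} applies.
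\end{proof}

Together with Section~\ref{sec:quadratic} and recomputation, this gives the classification.

\begin{corollary}\label{cor:dichotomy}
Assume that $\beta=1$ or that the Hitting Set conjecture holds, and fix $K\ge k\ge3$. The optimal exponent of the total time for $n$ operations of incremental $(k,K)$-detection on $n$ vertices is $2$ if $K\le2k-3$, and $1$ if $K\ge2k-2$.
\end{corollary}

One more unit of gap makes pair queries easy, even with deletions. This is in essence a consequence of the greedy tree packings of Thorup and Karger~\cite{TK,Tho}. We include a proof for completeness.

\begin{proposition}\label{prop:pair}
For fixed $k\ge2$ and graphs with $n^{O(1)}$ edges, $(k,2k-1)$-pair queries can be supported under insertions and deletions in deterministic polylogarithmic amortized time.
\end{proposition}
\begin{proof}
Let $a=k-1$ and $K=2a+1$, and let $m$ bound the number of edges. Define forests $F_1,\dots,F_J$ as follows. Let $\ld_i(e)$ count the forests among $F_1,\dots,F_i$ that contain $e$. Let $F_{i+1}$ be the minimum spanning forest for $\ld_i$, with ties broken by a fixed order. Fix $0<\eta<1$.

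Let $H$ be a $K$-edge-connected subgraph, and give each of its edges the weight $(1+\eta)^{\ld_i(e)}$. The edges of $F_{i+1}$ in $H$ belong to a minimum spanning tree of $H$. Doubling the edges of $H$ gives a graph with $K$ disjoint spanning trees~\cite{NW1}. So this tree has at most a $2/K$ fraction of the weight, and the total weight grows by a factor of at most $1+2\eta/K$ per step. Hence
\[
\ld_J(e)\le\frac{2\eta J/K+\ln m}{\ln(1+\eta)}\qquad\text{for all }e\in E(H).
\]

Next, contract the maximal $k$-edge-connected subgraphs, and give each $k$-interconnection edge the weight $(1-\eta)^{\ld_i(e)}$. By (F1), (F2) and~\cite{NW2}, the contracted graph is a union of $a$ forests. The forest $F_{i+1}$ contains a maximum-weight forest of it. So the total weight shrinks to at most $1-\eta/a$ times its value in each step. Hence
\[
\ld_J(e)\ge\frac{\eta J/a-\ln m}{-\ln(1-\eta)}\qquad\text{for every $k$-interconnection edge }e.
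\]
Since $2/K<1/a$, the first bound is smaller than the second for a small constant $\eta$ and some $J=O(\log n)$. We answer queries by connectivity in the subgraph of the edges that satisfy the first bound.

An insertion never increases $\ld_i(e)$ for an old edge $e$. To see this by induction on $i$, it suffices to consider an edge $e\notin F_{i+1}$ whose $\ld_i(e)$ is unchanged. Its endpoints were joined by a path of edges that preceded it, and these edges still precede it, so $e$ stays outside $F_{i+1}$. The sum of the values $\ld_i$ does not decrease, and the new edge receives at most $i$. So at most $i$ old values $\ld_i(e)$ change. A deletion is the reverse of an insertion. Thus an update causes $O(J^2)$ operations on the dynamic minimum spanning forest and connectivity structures of~\cite{HLT}, each of amortized cost $O(\log^4n)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
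Under either of two hypotheses on exhaustive search, quadratic total time is the right answer for the incremental maintenance of the maximal $k$-edge-connected subgraphs, for every fixed $k\ge3$. Exponential hardness of Circuit-SAT alone already makes the incremental problem polynomially harder than the decremental and offline ones. For detection, the difficulty disappears exactly at the gap $(k,2k-2)$.

Several questions remain. For pair queries we have settled every gap except $K=2k-2$, where one would have to contract a dense subgraph and continue the flow computation of Theorem~\ref{thm:detect}. We do not know the correct dependence on $k$ when $k$ is polynomial in $n$. Our results also leave open the question of~\cite{GIKP} whether the static problem can be solved in linear time for $k\ge3$.

\end{document}
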